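\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\Cour}[1]{[\![#1]\!]}

\title{Reduction of metric structures by a single 2-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Cavalcanti's reduction theorem for strong KT structures, with its hyper KT and generalized K\"ahler versions. It consists of a lemma in linear algebra and an application of Cartan's formula to one 2-form. The argument works on Hilbert manifolds, so it also proves that the moduli space of instantons over a strong KT, hyper KT or even generalized K\"ahler four-manifold inherits the structure.
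\end{abstract}

\section*{Introduction}

When a group $G$ acts on a manifold $M$ carrying a closed 3-form, the generating vector fields $X_\gamma$ often come with 1-forms $\xi_\gamma$. The geometry of a quotient $P/G$, for $P\subset M$, is then read from the distributions $\tau_\pm\subset TP$ annihilated by the forms $gX_\gamma\pm\xi_\gamma$. Such quotients were studied by Grantcharov, Papadopoulos and Poon \cite{GPP}. The general result is due to Cavalcanti \cite[Theorem 4.4]{Ca}: an invariant strong KT (SKT) structure reduces if and only if its complex structure preserves $\tau_+$. He deduced that instanton moduli spaces inherit SKT, hyper KT (HKT) and generalized K\"ahler structures \cite[Section 5]{Ca}.

The last step of his proof is short, but it rests on the reduction theorem for Courant algebroids \cite{BCG1}. Finding the reduced torsion takes a further computation, with a third horizontal distribution in \cite{Ca} or with Bismut connections in \cite{Wa}. For instantons, that theory is applied in infinite dimensions and in two stages, passing through the connections with curvature of type $(1,1)$.

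The statements about instantons have other proofs. The SKT case is due to L\"ubke and Teleman \cite{LT1}, who later derived it from Donaldson's $\mu$-map construction on the universal bundle \cite{LT2}. The HKT case is treated by Moraru and Verbitsky \cite{MV}. The generalized K\"ahler case is due to Hitchin \cite{Hi}, who compares the two torsions by computing with the curvatures of $\tau_+$ and $\tau_-$. Bursztyn, Cavalcanti and Gualtieri \cite{BCG2} obtain it from Courant reduction and generalized K\"ahler Hodge theory. Recent accounts of the direct computations are given by Witten \cite{Wi} and Papadopoulos \cite{Pa}.

Here we prove the reduction theorem and the three statements about instantons by one argument. Let $B$ be the 2-form on $P$ which vanishes on $\tau_+$ and satisfies $\iota_{X_\gamma}B=\xi_\gamma$. Linear algebra shows that $B$ vanishes on $\tau_-$ as well, which replaces Hitchin's comparison. Next, the $(1,0)$-vectors in $\tau_+$ lie in the kernel of
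\[
\Phi=B+i(\omega-q^*\omega^{\red}),
\]
where $\omega$ and $\omega^{\red}$ are the Hermitian forms and $q$ is the quotient map. Cartan's formula for $\Phi$ then gives both the integrability of the reduced complex structure and the SKT equation. We use no reduction theorem for Courant algebroids, no curvature computation, no universal bundle and no Kobayashi--Hitchin correspondence.

Several ingredients are borrowed. The distributions $\tau_\pm$, the form $B$, the forms $\xi_\gamma$ for the gauge group and the integration by parts in Section \ref{sec:instantons} all appear in \cite{Ca}. That $\tau_+$ and $\tau_-$ give the same $B$ is implicit there, in the remark after Proposition 4.2. Regarding $\tau_\pm$ as the right and left orthogonals of the orbits for a nonsymmetric bilinear form is familiar from sigma-model quotients \cite{LRUZ}. Our use of Cartan's formula imitates the classical proof that the kernel of a closed 2-form is involutive. What we add is the direct proof of Lemma \ref{lem:B} and the argument with $\Phi$.

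Sections \ref{sec:structures} and \ref{sec:actions} contain the definitions. Section \ref{sec:reduction} proves the reduction theorem (Theorem \ref{theo:main}), and Section \ref{sec:instantons} treats instantons (Theorem \ref{theo:instantons}).

\section{Metric structures on Courant algebroids}\label{sec:structures}

A generalized metric $\E=V_+\oplus V_-$ on an exact Courant algebroid over $M$ determines the \emph{metric splitting} $\E\cong TM\oplus T^*M$ \cite{Gu}. In this splitting $V_\pm=\{Y\pm gY\}$ for a Riemannian metric $g$, the pairing is given by $\IP{Y+\eta,Y+\eta}=\eta(Y)$, and the bracket is
\begin{equation}\label{eq:bracket}
\Cour{Y+\eta,Z+\zeta}_H=[Y,Z]+\mathcal{L}_Y\zeta-\iota_Zd\eta+\iota_Z\iota_YH
\end{equation}
for a closed 3-form $H$. If $B$ is a 2-form, the map $e^B(Y+\eta)=Y+\eta+\iota_YB$ satisfies
\begin{equation}\label{eq:eB}
\Cour{e^Bu,e^Bv}_H=e^B\Cour{u,v}_{H+dB},
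\end{equation}
because $\mathcal{L}_Y\iota_ZB-\iota_Zd\iota_YB=\iota_{[Y,Z]}B+\iota_Z\iota_YdB$.

An \emph{SKT structure} on $\E$ is a generalized metric with an orthogonal complex structure $\mathcal{I}$ on $V_+$ whose $+i$-eigenbundle $L$ is closed under the bracket. Let $I$ be the corresponding almost complex structure on $M$, and put $\omega=g(I\cdot,\cdot)$. For $Y$ of type $(1,0)$ we have $\iota_Y\omega=i\,gY$, so $L=e^{-i\omega}T^{1,0}M$. By \eqref{eq:eB}, $L$ is closed under the bracket exactly when
\begin{equation}\label{eq:SKT}
[Y,Z]\text{ has type }(1,0)\qquad\text{and}\qquad \iota_Z\iota_Y(H-i\,d\omega)=0
\end{equation}
for all local vector fields $Y,Z$ of type $(1,0)$. We then call $(g,I,H)$ an \emph{SKT triple}. Since $H$ is real, \eqref{eq:SKT} says that $I$ is integrable and $H=-d^c\omega$, where $d^c=i(\bar\partial-\partial)$. In particular $dd^c\omega=0$.

An \emph{HKT structure} consists of three SKT triples $(g,I_j,H)$ with $I_1I_2=I_3$. A \emph{generalized K\"ahler structure}, in Gualtieri's bihermitian description \cite{Gu}, consists of two SKT triples $(g,I_+,H)$ and $(g,I_-,-H)$.

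\section{Extended actions}\label{sec:actions}

We recall the setting of \cite[Section 4]{Ca}. Let $\mathfrak{a}\to\Gg$ be an exact Courant algebra with kernel $\mathfrak{h}$. An \emph{extended action} is a bracket-preserving map $\Psi:\mathfrak{a}\to\Gamma(\E)$ which sends $\mathfrak{h}$ to closed 1-forms, and whose adjoint action integrates to an action of a connected group $G$ with Lie algebra $\Gg$. Write $X_\gamma$ for the generators of the action on $M$, $K\subset\E$ for the span of $\Psi(\mathfrak{a})$, and $\pi:\E\to TM$ for the anchor.

Let $P$ be a leaf of $\pi(K+K^\perp)$ on which $G$ acts freely and properly and over which $K$ is isotropic. Then $TP=\pi(K^\perp)$, and so $\Ann(TP)=K\cap T^*M$. Let $q:P\to N=P/G$ be the quotient map. The \emph{reduced algebroid} is
\[
\E^{\red}=(K^\perp/K)|_P\big/G .
\]
Two of its sections are bracketed by lifting them to invariant sections of $K^\perp|_P$, extending these off $P$, and taking the bracket in $\E$. An invariant SKT structure \emph{reduces} if the images of $V_\pm\cap K^\perp$ and of $L\cap K^\perp_\C$ define an SKT structure on $\E^{\red}$.

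Suppose that the action preserves a generalized metric. It then preserves the metric splitting, $g$ and $H$. By \eqref{eq:bracket}, each $X+\xi\in\Psi(\mathfrak{a})$ therefore satisfies $d\xi=\iota_XH$ and acts by $\mathcal{L}_X$. The forms in $\Psi(\mathfrak{h})$ vanish on $TP$, so the pullback of $\xi$ to $P$ depends only on the underlying element $\gamma\in\Gg$. We call it $\xi_\gamma$. Since $\Psi$ preserves brackets and $K$ is isotropic, we have on $P$:
\begin{equation}\label{eq:xi}
\gamma\mapsto\xi_\gamma\text{ is equivariant},\qquad d\xi_\gamma=\iota_{X_\gamma}H,\qquad \xi_\gamma(X_\gamma)=0 .
\end{equation}
Here and below we omit pullbacks to $P$ from the notation. Put
\begin{equation}\label{eq:tau}
\tau_\pm=\{Y\in TP:\ g(X_\gamma,Y)\pm\xi_\gamma(Y)=0\text{ for all }\gamma\in\Gg\}.
\end{equation}
These invariant distributions have codimension at most $\dim G$. They contain no nonzero vertical vector, because $\xi_\gamma(X_\gamma)=0$. Hence both are connections on $P$. This is all that we need from an extended action.

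\begin{definition}
\emph{Reduction data} consist of a $G$-manifold $M$ with an invariant metric $g$ and an invariant closed 3-form $H$, an invariant submanifold $P$ which is a principal $G$-bundle $q:P\to N$, and a form $\xi\in\Omega^1(P;\Gg^*)$ satisfying \eqref{eq:xi}, such that $\tau_+$ and $\tau_-$ are smooth connections.
\end{definition}

In this definition $N$ is finite dimensional, but $M$, $P$ and $G$ may be Hilbert manifolds, and $g$ need only be a smooth positive definite symmetric form. SKT triples on such an $M$ are defined by \eqref{eq:SKT}. Replacing $(H,\xi)$ by $(-H,-\xi)$ gives the \emph{opposite} reduction data, in which $\tau_+$ and $\tau_-$ are exchanged.

\section{Reduction of metric structures}\label{sec:reduction}

\subsection{Reducing the metric and the 3-form}

Fix reduction data, and let $g^{\red}$ be the metric on $N$ obtained by restricting $g$ to $\tau_+$. By \eqref{eq:xi}, $\xi_\gamma(X_\delta)$ is skew in $\gamma$ and $\delta$. So there is a unique 2-form $B$ on $P$ with
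\begin{equation}\label{eq:B}
\iota_{X_\gamma}B=\xi_\gamma,\qquad B(\tau_+,\tau_+)=0 .
\end{equation}
Explicitly, $B(Y,Z)=\xi_{\theta Y}(Z)-\xi_{\theta Z}(Y)-\xi_{\theta Y}(X_{\theta Z})$, where $\theta$ is the connection form of $\tau_+$. By uniqueness $B$ is invariant, so $\iota_{X_\gamma}dB=-d\xi_\gamma=-\iota_{X_\gamma}H$. Thus $H+dB$ is basic, and
\begin{equation}\label{eq:Hred}
H+dB=q^*H^{\red}
\end{equation}
defines a closed 3-form $H^{\red}$ on $N$.

\begin{lem}\label{lem:B}
For $Y\in\tau_\pm$ we have
\begin{equation}\label{eq:key}
\iota_YB=\pm(g-q^*g^{\red})(Y,\cdot)\quad\text{on }TP.
\end{equation}
The opposite reduction data give the metric $g^{\red}$ and the 3-form $-H^{\red}$.
\end{lem}

\begin{proof}
The bilinear form $\rho=g-q^*g^{\red}+B$ on $TP$ satisfies
\[
\rho(\tau_+,\tau_+)=0,\qquad \rho(X_\gamma,\tau_+)=0,\qquad \rho(\tau_-,X_\gamma)=0,
\]
by \eqref{eq:tau} and \eqref{eq:B}. Now $TP$ is spanned by $\tau_+$ and the $X_\gamma$, so the first two equations give $\rho(TP,\tau_+)=0$. This and the third give $\rho(\tau_-,TP)=0$. These two conclusions are \eqref{eq:key}.

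In particular, the symmetric and skew parts of $\rho$ both vanish on $\tau_-$. So $g=q^*g^{\red}$ on $\tau_-$, and $-B$ solves \eqref{eq:B} for the opposite data. The last claim follows from \eqref{eq:Hred}.
\end{proof}

\subsection{Reducing the complex structures}

\begin{prop}\label{prop:main}
Let $(g,I,H)$ be an invariant SKT triple with $I\tau_+=\tau_+$, and let $I^{\red}$ be the almost complex structure on $N$ induced by $I|_{\tau_+}$. Then $(g^{\red},I^{\red},H^{\red})$ is an SKT triple.
\end{prop}

\begin{proof}
Clearly $I^{\red}$ is orthogonal for $g^{\red}$. Let $\omega^{\red}$ be the Hermitian form, and consider the 2-form
\[
\Phi=B+i(\omega-q^*\omega^{\red})
\]
on $P$. It vanishes on $\tau_+\times\tau_+$. If $W\in T_\C P$ has type $(1,0)$ in $M$, then
\[
\Phi(X_\gamma,W)=\xi_\gamma(W)+g(X_\gamma,W).
\]
Hence, for such $W$,
\begin{equation}\label{eq:kernel}
\iota_W\Phi\text{ kills vertical vectors}\iff W\in\tau_+\otimes\C\iff\iota_W\Phi=0 .
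\end{equation}
Also, by \eqref{eq:Hred},
\[
d\Phi=q^*(H^{\red}-i\,d\omega^{\red})-(H-i\,d\omega).
\]

Let $y,z$ be local $(1,0)$ vector fields on $N$, and let $Y,Z$ be their lifts to $\tau_+\otimes\C$. The lifts extend locally to $(1,0)$ fields on $M$: take any extensions and project to $T^{1,0}M$. So \eqref{eq:SKT} applies to them. Since $\iota_Y\Phi=\iota_Z\Phi=0$, Cartan's formula gives
\begin{equation}\label{eq:cartan}
\iota_{[Y,Z]}\Phi=-\iota_Z\iota_Yd\Phi=-q^*\big(\iota_z\iota_y(H^{\red}-i\,d\omega^{\red})\big).
\end{equation}
The right-hand side kills vertical vectors, and $[Y,Z]$ is tangent to $P$ and of type $(1,0)$. By \eqref{eq:kernel}, $[Y,Z]$ lies in $\tau_+\otimes\C$ and both sides of \eqref{eq:cartan} are zero. The first fact shows that $[y,z]=q_*[Y,Z]$ has type $(1,0)$. The second is the remaining half of \eqref{eq:SKT} on $N$.
\end{proof}

\begin{cor}\label{cor:main}
An invariant HKT structure $(g,I_j,H)$ with $I_j\tau_+=\tau_+$ for all $j$ induces an HKT structure on $N$. An invariant generalized K\"ahler structure $(g,I_\pm,\pm H)$ with $I_\pm\tau_\pm=\tau_\pm$ induces a generalized K\"ahler structure on $N$.
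\end{cor}

\begin{proof}
Neither $g^{\red}$ nor $H^{\red}$ depends on a complex structure, and the relation $I_1I_2=I_3$ holds on $\tau_+$. This gives the first claim. For the second, apply Proposition \ref{prop:main} to $I_+$ with the given data and to $I_-$ with the opposite data. By Lemma \ref{lem:B}, the resulting triples are $(g^{\red},I_\pm^{\red},\pm H^{\red})$.
\end{proof}

\subsection{The reduction as seen from the Courant algebroid}

It remains to recognize these structures inside $\E^{\red}$. This step is not needed for instantons.

\begin{theo}[Cavalcanti \cite{Ca}]\label{theo:main}
Let $\Psi$, $K$ and $P$ be as in Section \ref{sec:actions}, and suppose that $\Psi$ preserves an SKT structure on $\E$. This structure reduces to an SKT structure on $\E^{\red}$ if and only if
\[
\mathcal{I}(K^\perp\cap V_+)=K^\perp\cap V_+\quad\text{over }P.
\]
The 3-form of the metric splitting of $\E^{\red}$ is $H^{\red}$.
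\end{theo}

\begin{proof}
Over $P$, an element $Y+\eta$ lies in $K^\perp$ exactly when $Y\in TP$ and $\eta(X_\gamma)+\xi_\gamma(Y)=0$ for all $\gamma$. By \eqref{eq:B}, the second condition says that $\eta|_{TP}=\iota_YB+q^*\alpha$ for some $\alpha\in T^*N$. Define
\[
p:K^\perp\to TN\oplus T^*N,\qquad p(Y+\eta)=q_*Y+\alpha .
\]
This map is invariant, is fibrewise onto and preserves the pairing. Its kernel consists of the elements $X_\gamma+\eta$ with $\eta|_{TP}=\xi_\gamma$, so it equals $K$, as $\Ann(TP)\subset K$.

The map $p$ also carries the bracket of invariant sections to $\Cour{\cdot,\cdot}_{H^{\red}}$. Indeed, \eqref{eq:bracket} commutes with pullback to $P$ when the vector parts are tangent to $P$. On $P$, equations \eqref{eq:eB} and \eqref{eq:Hred} give
\[
\Cour{e^B(Y+q^*\alpha),e^B(Z+q^*\beta)}_H
=e^B\big([Y,Z]+q^*(\mathcal{L}_y\beta-\iota_zd\alpha+\iota_z\iota_yH^{\red})\big),
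\]
where $y=q_*Y$ and $z=q_*Z$. So the bracket of $\E^{\red}$ is well defined, and $p$ identifies $\E^{\red}$ with $(TN\oplus T^*N,\Cour{\cdot,\cdot}_{H^{\red}})$.

Now $K^\perp\cap V_\pm=\{Y\pm gY:Y\in\tau_\pm\}$, and \eqref{eq:key} says that
\[
p(Y\pm gY)=y\pm g^{\red}y\qquad\text{for }Y\in\tau_\pm .
\]
Thus the generalized metric reduces, $p$ gives its metric splitting, and the condition in the theorem reads $I\tau_+=\tau_+$. The image of $L\cap K^\perp_\C$ is the graph of $g^{\red}$ over $q_*\big(T^{1,0}M\cap(\tau_+\otimes\C)\big)$. It defines a complex structure exactly when $\tau_+\otimes\C$ is spanned by its vectors of types $(1,0)$ and $(0,1)$, that is, when $I\tau_+=\tau_+$. In that case the complex structure is $I^{\red}$, and Proposition \ref{prop:main} applies.
\end{proof}

Under the same identification, Corollary \ref{cor:main} gives the HKT and generalized K\"ahler reductions of \cite[Corollaries 4.5 and 4.8]{Ca}.

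\begin{remark}
The torsion formula of \cite[Proposition 4.2]{Ca} follows as well. For sections $Y,Z,W$ of $\tau_+$, let $F(Y,Z)=-\theta([Y,Z])$ be the curvature. By \eqref{eq:B},
\[
dB(Y,Z,W)=-\sum_{\mathrm{cyclic}}B([Y,Z],W)=\sum_{\mathrm{cyclic}}\xi_{F(Y,Z)}(W),
\]
so $H^{\red}=(H+\IP{F,\xi})|_{\tau_+}$.
\end{remark}

\section{Example: the moduli space of instantons}\label{sec:instantons}

Let $(S,g)$ be a closed, connected, oriented Riemannian four-manifold. Let $Q\to S$ be a principal bundle whose structure group is compact with finite centre. An invariant inner product on its Lie algebra gives a metric $\IP{\cdot,\cdot}$ on $\mathrm{ad}\,Q$. Fix $k\geq3$. Let $\A$ be the affine space of $L^2_k$ connections, and let $G$ be the group of $L^2_{k+1}$ gauge transformations modulo the centre.

Let $P\subset\A$ be the smooth irreducible part of the set of instantons. That is, $A\in P$ if $F_A^+=0$, the stabilizer of $A$ in $G$ is trivial, and the instantons $A'$ near $A$ form a submanifold with tangent spaces $\ker d_{A'}^+$. The last condition holds whenever $d_A^+$ is onto.

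From gauge theory we use only the standard construction of the moduli space \cite[Section 4.2]{DK}, \cite[Chapter 3]{FU}. The group $G$ is a Hilbert Lie group with $\Gg=L^2_{k+1}(\mathrm{ad}\,Q)$, acting smoothly on $\A$ with generators $X_\gamma(A)=d_A\gamma$. For $A\in P$ the map $d_A$ is injective on $\Gg$, and $P\to\mathcal{M}=P/G$ is a smooth principal bundle over a finite dimensional manifold.

\begin{theo}\label{theo:instantons}
Suppose that $g$ belongs to an SKT, HKT or generalized K\"ahler structure on $S$ whose complex structures all induce the given orientation. Then $\mathcal{M}$ carries a structure of the same type.
\end{theo}

\begin{proof}
\emph{The reduction data.} Let $H$ be the closed 3-form on $S$. Give $\A$ the zero 3-form, and put
\[
\GG(a,b)=\int_S\IP{a\wedge\star b},\qquad \xi_\gamma(a)=\int_SH\wedge\IP{\gamma,a}.
\]
The metric $\GG$ is invariant and $\xi$ is equivariant. Each $\xi_\gamma$ is constant on $\A$, hence closed, and $\xi_\gamma(X_\gamma)=\frac12\int_SH\wedge d|\gamma|^2=0$. So \eqref{eq:xi} holds.

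The space $\tau_\pm$ is the kernel in $T_AP$ of $D_\pm a=d_A^*a\pm\star(H\wedge a)$. The operator $D_\pm d_A:L^2_{k+1}\to L^2_{k-1}$ is a Laplacian plus lower order terms, so it is Fredholm of index zero. It is injective, because $(\gamma,D_\pm d_A\gamma)_{L^2}=\|d_A\gamma\|_{L^2}^2$. It is therefore invertible, and $(D_\pm d_A)^{-1}D_\pm$ is a smooth connection form on $P$ with kernel $\tau_\pm$.

\emph{The complex structures.} Let $(g,I,H)$ be an SKT triple on $S$ inducing the given orientation. Let $I$ act on $(p,q)$-forms by $i^{q-p}$, so that $Ia=-a\circ I$ on 1-forms. This defines a constant, invariant, $\GG$-orthogonal complex structure on $\A$. Hence $(\GG,I,0)$ is an SKT triple.

We check that $I\tau_+=\tau_+$. For a 1-form $\alpha$ on $S$ we have $\star\alpha=I\alpha\wedge\omega$. Since $I$ fixes 4-forms and $I\,d\omega=d^c\omega=-H$, we also have $I\alpha\wedge d\omega=\alpha\wedge H=-H\wedge\alpha$. Integration by parts now gives
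\[
\GG(d_A\gamma,a)=\int_S\IP{d_A\gamma\wedge Ia}\wedge\omega=-\int_S\IP{\gamma,d_AIa}\wedge\omega-\xi_\gamma(a).
\]
So $\tau_+$ is cut out of $T_AP=\ker d_A^+$ by the equation $\omega\wedge d_AIa=0$. The complex self-dual forms are spanned by $\omega$ and the forms of types $(2,0)$ and $(0,2)$. Therefore
\[
\tau_+=\{a:\ \bar\partial_Aa^{0,1}=0,\quad \omega\wedge d_Aa=0,\quad \omega\wedge d_AIa=0\},
\]
which is visibly preserved by $I$. Replacing $H$ by $-H$ shows that an SKT triple $(g,I_-,-H)$ inducing the given orientation satisfies $I_-\tau_-=\tau_-$. In the HKT case the $I_j$ anticommute, so the relation $I_1I_2=I_3$ also holds on 1-forms. The theorem now follows from Proposition \ref{prop:main} and Corollary \ref{cor:main}.
\end{proof}

If $H=0$, then $\xi$, $B$ and $H^{\red}$ vanish, and we recover the K\"ahler and hyper-K\"ahler cases.

\end{document}
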